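# A short pathwise proof of the Möhle–Vetter scaling limit for regular Ξ-coalescents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Möhle and Vetter proved that, under a curvature condition, the centred logarithm of the block counting process of a regular Ξ-coalescent converges in distribution to an Ornstein–Uhlenbeck type process. We give a short proof under the same hypotheses. We drive the coalescent and its limit by one Poisson measure, and compare them using one second moment inequality and Gronwall's lemma. This gives locally uniform convergence in probability, with an error bound. The same method proves their limit theorem for the fixation line.

## 1. Introduction

Let $\Xi$ be a nonzero finite measure on $\Delta=\{u:u_1\ge u_2\ge\dots\ge0,\ |u|\le1\}$, where $|u|=\sum_i u_i$. Put $a=\Xi(\{0\})$ and $\nu(du)=1_{\{u\ne0\}}\Xi(du)/\sum_i u_i^2$. Let $N^{(n)}_t$ be the number of blocks at time $t$ in the Ξ-coalescent started from $n$ blocks. Define $\gamma$ on $[1,\infty)$, and $v(n,t)$ for $n\ge2$, by

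$$
\gamma(x)=a\binom x2+\int\sum_i\big((1-u_i)^x-1+xu_i\big)\,\nu(du),
\qquad \int_{v(n,t)}^n\frac{dx}{\gamma(x)}=t .
$$

Throughout we assume

$$
\int|u|^2\,\nu(du)<\infty,\qquad \Xi(|u|=1)=0,\qquad \lim_{x\to\infty}x\gamma''(x)=\kappa\in[0,\infty). \tag{H}
$$

Let $S_t$ be a random variable with

$$
\mathbb E e^{\mathrm i xS_t}=\exp\int_0^t\psi(e^{-\kappa s}x)\,ds,\qquad
\psi(x)=\int\big((1-|u|)^{\mathrm i x}-1+\mathrm i x|u|\big)\,\nu(du).
$$

The following is the main theorem of Möhle and Vetter [13].

**Theorem 1.** *Under (H), the processes $X^n_t=\log N^{(n)}_t-\log v(n,t)$ converge in distribution in the Skorohod space $D_{\mathbb R}[0,\infty)$ to the Markov process $X$ with $X_0=0$ and semigroup $T_tf(x)=\mathbb Ef(e^{-\kappa t}x+S_t)$.*

### Previous work

For the Bolthausen–Sznitman coalescent, almost sure convergence at fixed times is due to Goldschmidt and Martin [5] and Baur and Bertoin [1], and functional convergence to Möhle [11]. Gaiser and Möhle [3] treated coalescents with dust. Möhle and Vetter [12] treated Λ-coalescents with Λ close to a multiple of Lebesgue measure near $0$.

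The only proof of the full theorem that I know is the one in [13]. It establishes uniform convergence of the generators of time-space processes. It relies on a core theorem of Sato and Yamazato, a convergence theorem of Ethier and Kurtz, and regular variation theory (Lamperti's criterion, Potter's bounds and the uniform convergence theorem). It also needs three lemmas on an infinite urn scheme and two auxiliary results from [12].

### What is new

The proof below uses none of these results. Its probabilistic inputs are the Poisson construction of the coalescent and the basic $L^2$ bounds for Poisson integrals, both stated in Section 2. It needs no tightness argument and no criterion for staying infinite.

Two observations make it short. Let $D$ be the fraction of blocks lost in a merger event with parameter $u$.

1. We have $\mathbb ED^2\le|u|^2$. Hence $L^2$ convergence of $D$ to $|u|$ follows from convergence of its mean.
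2. Write $-\log(1-D)=D+r(D)$ and compensate only the term $D$. The resulting drift is exactly the one that defines $\log v$. The terms $r(D)$ can be compared path by path, so no logarithmic moment is needed.

The proof also gives a stronger conclusion. For $m\ge1$ put

$$
\varepsilon(m)=\Big(2\int|u|\sum_i\min(u_i,1/m)\,\nu(du)\Big)^{1/2},\qquad
\eta(m)=\sup_{x\ge m}\Big|\gamma'(x)-\frac{\gamma(x)}x-\kappa\Big| ,
$$

and write $\|f\|_T=\sup_{t\le T}|f_t|$.

**Theorem 1′.** *Assume (H). In the Poisson construction of the coalescent there is a version of $X$ such that $\|X^n-X\|_T\to0$ in probability for every $T>0$. More precisely, if $m_n\to\infty$ and $m_n/v(n,T)\to0$, then*

$$
\|X^n-X\|_T=O_{\mathbb P}\big(\varepsilon(m_n)+\eta(m_n)\big).
$$

Locally uniform convergence implies Skorohod convergence, so Theorem 1′ contains Theorem 1.

The framework draws on earlier work. Berestycki, Berestycki and Limic [2] and Limic [9] compared $\log N$ with $\log v$ by martingale methods, for coalescents that come down from infinity. Limic and Talarczyk [10] included the colours of the blocks in the Poisson measure to obtain an integral equation for $N$, in their study of small-time fluctuations. For Λ-coalescents with dust, $\log N$ was coupled with Pitman's subordinator [14] by Gnedin, Iksanov and Marynych [4] and by Kersting, Schweinsberg and Wakolbinger [8]. The last paper also stops when $N$ falls below a given level, as we do.

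## 2. Two standard tools

**The Poisson construction** (Schweinsberg [15]). We shall see in Step 1 that (H) forces $a=0$. In that case the coalescent is constructed as follows.

A *mark* is a pair $z=(u,c)$, where $0<|u|<1$ and $c=(c_1,c_2,\dots)$ is a sequence of colours in $\{0,1,2,\dots\}$. Write $p=p(z)=|u|$. Under $P_u$ the colours are i.i.d., equal to $i\ge1$ with probability $u_i$ and to $0$ with probability $1-p$. Let $\mu(dz)=\nu(du)P_u(dc)$, so that $\int p^2d\mu<\infty$.

Let $\pi$ be a Poisson random measure with intensity $ds\,\mu(dz)$. At an atom $(s,z)$, the $j$th block, in order of least elements, receives colour $c_j$. Blocks with the same nonzero colour then merge.

Among $c_1,\dots,c_k$, let $B_k$ be the number of nonzero entries and $C_k$ the number of distinct nonzero entries. The atom changes the number of blocks from $k$ to $k(1-D_k)$, where

$$
D_k=(B_k-C_k)/k\in[0,1).
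$$

**Poisson integrals** [7, Section II.3]. Let $\tilde\pi=\pi-ds\,\mu(dz)$. For a predictable integrand $F_s(z)$, write $(F*\pi)_t$ and $(F*\tilde\pi)_t$ for the integrals over $s\in(0,t]$ and all marks. If $I=\mathbb E\int_0^T\!\int F_s^2\,d\mu\,ds<\infty$, then the compensation formula, the isometry and Doob's inequality give

$$
\mathbb E(F^2*\pi)_T=I,\qquad \mathbb E\|F*\tilde\pi\|_T^2\le4I. \tag{1}
$$

If $F$ is also integrable, then $(F*\tilde\pi)_t=(F*\pi)_t-\int_0^t\!\int F_s\,d\mu\,ds$.

## 3. Proof of Theorem 1′

### Step 1. The drift

For $0<q<1$ we have $q\le-\log(1-q)\le q/\sqrt{1-q}$. Hence $f(x)=(1-q)^x-1+xq$ satisfies $f(1)=0$, $0\le f'(1)\le q^2$, and $0<f''\le q^2$ on $[1,\infty)$. We may therefore differentiate $\gamma$ twice under the sum and the integral. We find that $\gamma(1)=0$, that $\gamma>0$ on $(1,\infty)$, and that $\gamma''\ge a$. Since $\kappa<\infty$, this forces $a=0$.

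Put $g(y)=e^{-y}\gamma(e^y)$ for $y\ge0$. The derivative of $x\gamma'(x)-\gamma(x)$ is $x\gamma''(x)$, so l'Hôpital's rule gives

$$
g'(\log x)=\frac{x\gamma'(x)-\gamma(x)}{x}\longrightarrow\kappa\qquad(x\to\infty).
$$

Thus $\eta(m)\to0$ and $K=\sup|g'|<\infty$. In particular $0<g(y)\le Ky$ for $y>0$.

The equation defining $\ell_n(t)=\log v(n,t)$ reads $\int_{\ell_n(t)}^{\log n}dy/g(y)=t$. It has a unique positive solution because $\int_{0+}dy/g(y)=\infty$, and

$$
\ell_n'=-g(\ell_n),\qquad \ell_n(t)\ge e^{-Kt}\log n. \tag{2}
$$

So $v(n,t)$ decreases in $t$ and tends to infinity with $n$.

### Step 2. One merger

We claim that

$$
\int D_k\,d\mu=g(\log k),\qquad \int(D_k-p)^2\,d\mu\le\varepsilon(k)^2\downarrow0\quad(k\to\infty). \tag{3}
$$

The identity is the definition of $\gamma(k)/k$, because $E_uB_k=kp$ and $E_uC_k=\sum_i(1-(1-u_i)^k)$.

Since $0\le B_k-C_k\le(B_k-1)^+$ and $B_k$ is binomial,

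$$
E_uD_k^2\le k^{-2}E_u[B_k(B_k-1)]\le p^2 .
$$

Therefore

$$
E_u(D_k-p)^2\le2p\,(p-E_uD_k)=2p\,\frac{E_uC_k}{k}\le2p\sum_i\min(u_i,1/k).
$$

The right side is at most $2p^2$ and decreases to $0$. Integrating against $\nu$ and using dominated convergence proves (3).

### Step 3. The limit process

For $x<1$ let $r(x)=-\log(1-x)-x$. Then $r(0)=0$ and $r'(x)=x/(1-x)$.

Fix $T$ and put $V=(p^2*\pi)_T^{1/2}$, which is almost surely finite by (1). Let $\bar p$ be the supremum of $p$ over the atoms up to time $T$, with $\bar p=0$ if there are none. Only finitely many of these atoms have $p>1/2$, so $\bar p<1$. Hence $(r(p)*\pi)_T\le V^2/(1-\bar p)<\infty$, and

$$
Z=-p*\tilde\pi-r(p)*\pi
$$

is a well-defined Lévy process.

Its characteristic exponent is $\psi$. Indeed, restricting both integrals to $\{p>\delta\}$ gives a compound Poisson process with jumps $\log(1-p)$, plus the drift $\int_{p>\delta}p\,d\mu$. The exponent of this process is the integral defining $\psi$, restricted to $|u|>\delta$. That integrand is $O(|u|^2)$, so we may let $\delta\downarrow0$.

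Let $X_t=\int_0^te^{-\kappa(t-s)}dZ_s$. This is the solution of

$$
X_t=Z_t-\kappa\int_0^tX_s\,ds. \tag{4}
$$

The variable $X_{s+t}-e^{-\kappa t}X_s=\int_s^{s+t}e^{-\kappa(s+t-b)}dZ_b$ is independent of the past at time $s$. Approximation by Riemann sums shows that its characteristic function is $\exp\int_0^t\psi(e^{-\kappa b}x)\,db$. So $X$ is the process in Theorem 1.

### Step 4. An exact equation for $X^n$

Write $N=N^{(n)}$ and $F^n_s(z)=D_{N_{s-}}(z)$, and set

$$
Z^n=-F^n*\tilde\pi-r(F^n)*\pi .
$$

At each atom, $\log N$ changes by $\log(1-F^n)=-F^n-r(F^n)$. Summing these changes and using the identity in (3) gives $\log N_t=\log n+Z^n_t-\int_0^tg(\log N_s)\,ds$. By (2),

$$
X^n_t=Z^n_t-\int_0^t\big[g(\log N_s)-g(\ell_n(s))\big]\,ds. \tag{5}
$$

It remains to compare (5) with (4).

### Step 5. The noise terms are close

Take $m=m_n$ as in Theorem 1′. For example, $m=\sqrt{v(n,T)}$ will do, by (2). For large $n$ we have $1\le m\le v(n,T)$. Put

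$$
\tau=T\wedge\inf\{t:N_t<m\},\qquad Q_n=\big((F^n-p)^2*\pi\big)_\tau^{1/2}.
$$

For $0<s\le\tau$ we have $N_{s-}\ge m$. So (1), applied to $(F^n_s-p)1_{\{s\le\tau\}}$, and (3) give

$$
\mathbb EQ_n^2\le T\varepsilon(m)^2,\qquad \mathbb E\|(F^n-p)*\tilde\pi\|_\tau^2\le4T\varepsilon(m)^2 .
$$

In particular, the event $\{Q_n\le(1-\bar p)/2\}$ has probability tending to $1$. On this event, every atom up to time $\tau$ has $d:=|F^n-p|\le(1-\bar p)/2$. The mean value theorem then gives $|r(F^n)-r(p)|\le2d(p+d)/(1-\bar p)$. Summing over the atoms and using the Cauchy–Schwarz inequality, we get

$$
\big(|r(F^n)-r(p)|*\pi\big)_\tau\le\frac{2Q_n(V+Q_n)}{1-\bar p}.
$$

Since $V$ and $\bar p$ do not depend on $n$, we conclude that

$$
\|Z^n-Z\|_\tau=O_{\mathbb P}(\varepsilon(m)). \tag{6}
$$

### Step 6. Gronwall's lemma

For $s<\tau$, both $\log N_s$ and $\ell_n(s)$ are at least $\log m$. By the mean value theorem, the integrand in (5) equals $\theta_sX^n_s$, where $|\theta_s|\le K$ and $|\theta_s-\kappa|\le\eta(m)$. Thus

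$$
|\theta_sX^n_s-\kappa X_s|\le K|X^n_s-X_s|+\eta(m)|X_s| .
$$

Subtract (4) from (5). Gronwall's lemma and (6) give

$$
\|X^n-X\|_\tau\le e^{KT}\big(\|Z^n-Z\|_\tau+T\eta(m)\|X\|_T\big)=O_{\mathbb P}\big(\varepsilon(m)+\eta(m)\big). \tag{7}
$$

This bound includes the time $\tau$ itself, so $X^n_\tau$ is bounded in probability. But on $\{\tau<T\}$ we have $X^n_\tau\le\log(m/v(n,T))$, which tends to $-\infty$. Hence $\mathbb P(\tau<T)\to0$, and the $O_{\mathbb P}$ bound in (7) holds for $\|X^n-X\|_T$. Since $\varepsilon(m)+\eta(m)\to0$, Theorems 1′ and 1 follow. ∎

## 4. The fixation line

This section is not needed for Theorem 1. It shows that the same argument proves the companion theorem of [13], which is obtained there by duality and regular variation.

Let $A_j=j-B_j+C_j$. The fixation line $L^{(n)}$, introduced by Hénard [6], starts at $n$ and jumps from $i$ to $j>i$ at rate $\mu(A_j=i,\ A_{j+1}=i+1)$; see [3]. Define $w(n,t)$ by $\int_n^{w(n,t)}dx/\gamma(x)=t$. This is possible because $g(y)\le Ky$, and we have $\frac d{dt}\log w=g(\log w)$.

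Let $Y_t=-\int_0^te^{\kappa(t-s)}dZ_s$, which solves $Y_t=-Z_t+\kappa\int_0^tY_s\,ds$. As in Step 3, $Y$ is Markov with semigroup $f\mapsto\mathbb Ef(e^{\kappa t}y-e^{\kappa t}S_t)$. This is the limit process found in [13].

**Theorem 2.** *Under (H), the fixation lines can be constructed from $\pi$ so that $\|\log L^{(n)}-\log w(n,\cdot)-Y\|_T\to0$ in probability for every $T>0$.*

*Proof.* The sequence $A_j$ has increments $0$ or $1$ and tends to infinity $P_u$-almost surely. Let $\sigma_k=\min\{j:A_j=k\}$. Then $J=L^{(n)}+1$ is realised by jumping from $k$ to $\sigma_k(z)$ at each atom, up to a possible explosion time $\zeta$. The jump rate $\mu(\sigma_k>k)=\mu(D_k>0)$ is at most $\gamma(k)$, by (3).

For $k\ge2$ put $H_k=(1-p)(\sigma_k-k)/k\ge0$. In place of (3), we show that

$$
\int(H_k-p)^2d\mu\to0,\qquad \beta_k:=\int H_k\,d\mu-g(\log k)\to0. \tag{8}
$$

Write $\sigma=\sigma_k$, and let $W$ be the number of nonzero entries of $c$ before its $(k-1)$th zero. If $W=0$ then $\sigma=k$. Otherwise $A_{k-1+W}\ge k$. So $\sigma-k\le(W-1)^+$. Since $W$ is negative binomial, $E_u[W(W-1)]=k(k-1)p^2/(1-p)^2$. Hence $E_uH_k^2\le p^2$.

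Wald's identity, applied to $k=\sigma-B_\sigma+C_\sigma$, gives $(1-p)E_u\sigma=k-E_uC_\sigma\le k$. It also shows that colour $i$ appears by time $\sigma$ with probability at most $u_iE_u\sigma$. Therefore

$$
h_k:=p-E_uH_k=\frac{E_uC_\sigma}k\le\sum_i\min\Big(\frac{u_i}{1-p},\frac1k\Big)\to0,\qquad 0\le h_k\le p.
$$

As in Step 2, $E_u(H_k-p)^2\le2ph_k\le2p^2$. Next, $E_u(D_k-H_k)=E_u(C_\sigma-C_k)/k$ lies in $[0,h_k]$. It is also at most $E_u(B_\sigma-B_k)/k=p(E_u\sigma-k)/k\le p^2/(1-p)$. So it is bounded by $\min(p,p^2/(1-p))\le2p^2$. Dominated convergence now proves both parts of (8).

Define the predictable integrand $G^n_s=H_{J_{s-}}$ for $s<\zeta$, and $G^n_s=p$ for $s\ge\zeta$. From $\sigma_k/k=(1-(p-H_k))/(1-p)$ we get

$$
\log(\sigma_k/k)=H_k+r(p)-r(p-H_k).
$$

Sum over the atoms and compensate the first term, localising at the times when $J$ exceeds a given level. For $t<\zeta$ this gives

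$$
\log J_t=\log n-Z_t+\int_0^tg(\log J_s)\,ds+R^n_t,
$$

where

$$
R^n_t=\log\frac{n+1}n+\big((G^n-p)*\tilde\pi\big)_t-\big(r(p-G^n)*\pi\big)_t+\int_0^{t\wedge\zeta}\beta_{J_s}\,ds .
$$

We have $J\ge n$, and $0\le r(x)\le x^2/(1-\bar p)$ for all $x\le\bar p$. By (1) and (8), $\|R^n\|_T$ is therefore almost surely finite and tends to $0$ in probability. Since also $w\ge n$, the argument of Step 6 gives

$$
\sup_{t\le T,\ t<\zeta}|\log J_t-\log w(n,t)-Y_t|\le e^{KT}\big(\|R^n\|_T+T\eta(n)\|Y\|_T\big).
$$

The right side is finite, so $\zeta>T$ almost surely. It also tends to $0$ in probability. Finally, $|\log J-\log L^{(n)}|\le1/n$. ∎

## References

1. E. Baur and J. Bertoin, The fragmentation process of an infinite recursive tree and Ornstein–Uhlenbeck type processes, *Electron. J. Probab.* 20 (2015), no. 98.
2. J. Berestycki, N. Berestycki and V. Limic, The Λ-coalescent speed of coming down from infinity, *Ann. Probab.* 38 (2010), 207–233.
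3. F. Gaiser and M. Möhle, On the block counting process and the fixation line of exchangeable coalescents, *ALEA* 13 (2016); arXiv:1603.09077.
4. A. Gnedin, A. Iksanov and A. Marynych, On Λ-coalescents with dust component, *J. Appl. Probab.* 48 (2011), 1133–1151.
5. C. Goldschmidt and J. B. Martin, Random recursive trees and the Bolthausen–Sznitman coalescent, *Electron. J. Probab.* 10 (2005), 718–745.
6. O. Hénard, The fixation line in the Λ-coalescent, *Ann. Appl. Probab.* 25 (2015), 3007–3032.
7. N. Ikeda and S. Watanabe, *Stochastic Differential Equations and Diffusion Processes*, 2nd ed., North-Holland, 1989.
8. G. Kersting, J. Schweinsberg and A. Wakolbinger, The size of the last merger and time reversal in Λ-coalescents, *Ann. Inst. Henri Poincaré Probab. Stat.* 54 (2018); arXiv:1701.00549.
9. V. Limic, On the speed of coming down from infinity for Ξ-coalescent processes, *Electron. J. Probab.* 15 (2010), 217–240.
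10. V. Limic and A. Talarczyk, Second-order asymptotics for the block counting process in a class of regularly varying Λ-coalescents, *Ann. Probab.* 43 (2015), 1419–1455.
11. M. Möhle, The Mittag–Leffler process and a scaling limit for the block counting process of the Bolthausen–Sznitman coalescent, *ALEA* 12 (2015); arXiv:1410.7354.
12. M. Möhle and B. Vetter, Scaling limits for the block counting process and the fixation line for a class of Λ-coalescents, *ALEA* 19 (2022), 641–664.
13. M. Möhle and B. Vetter, Scaling limits for a class of regular Ξ-coalescents, arXiv:2204.07377 (2022).
14. J. Pitman, Coalescents with multiple collisions, *Ann. Probab.* 27 (1999), 1870–1902.
15. J. Schweinsberg, Coalescents with simultaneous multiple collisions, *Electron. J. Probab.* 5 (2000), no. 12.
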